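\documentclass[12pt, leqno]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\Zl}{\mathbb{Z}_l}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\hd}[1]{\par\bigskip\noindent{\bf #1}}
\newcommand{\pf}{\par\medskip\noindent{\em Proof.} }

\begin{document}

\begin{center}
{\bf \Large Short proofs for the Ihara power series\\[3pt] and $l$-adic Milnor invariants}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\footnotetext[0]{Key words: Ihara representation, Ihara power series, reduced Gassner cocycle, $l$-adic Milnor invariants, homotheties}

{\small
{\bf Abstract.} Kodani, Morishita and Terashima identified the Ihara power series with a reduced Gassner cocycle and expanded it in $l$-adic Milnor numbers. We deduce their theorem from the formula for the commutator of two homotheties of a line. We also give a short proof of their theorem on the conjugation invariance of $l$-adic Milnor invariants, extended to all conjugating elements. The printed statement of this second theorem needs two corrections, and we show by examples that both are necessary.
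}

\sect{Introduction}

Fix a prime $l$ and an ordered set $S=\{s_1,\dots,s_r,\infty\}$ of $r+1\geq 3$ points of $\mathbb{P}^1(\overline{\mathbb{Q}})$ with $s_1=0$, $s_2=1$, and put $k:=\mathbb{Q}(s_1,\dots,s_r)$. The pro-$l$ fundamental group of $\mathbb{P}^1_{\overline{\mathbb{Q}}}\setminus S$ is the free pro-$l$ group $\F_r$ on loops $x_1,\dots,x_r$ around $s_1,\dots,s_r$. The Ihara representation ([Ih1], [Ih3]) is an action of $\Gal_k:=\Gal(\overline{\mathbb{Q}}/k)$ on $\F_r$ of the form
$$ g(x_i)=y_i(g)\,x_i^{\chi(g)}\,y_i(g)^{-1},\qquad g(x_1\cdots x_r)=(x_1\cdots x_r)^{\chi(g)}, \leqno{(0.1)}$$
where $\chi:\Gal_k\to\Zl^\times$ is the cyclotomic character. A pure braid acts on a free group by the same formulas with exponent $1$. Guided by this, Kodani, Morishita and Terashima ([KMT]) defined the $l$-adic Milnor numbers $\mu(g;I)$ as the Magnus coefficients of the longitudes $y_i(g)$. We are concerned with two of their results, which we quote and number as in the arXiv version.

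\medskip\noindent
(I) ([KMT; Theorem 6.1.3]) For $S=\{0,1,\infty\}$, the Ihara power series $F_g$ equals the reduced Gassner cocycle, and it is an explicit generating series of Milnor numbers.\\
(II) ([KMT; Theorem 2.2.8]) Modulo an ideal $\Delta(g;I)$, the number $\mu(g;I)$ is invariant under conjugation of $g$ by ${\rm Ker}(\chi)$.

\medskip\noindent
No result of [KMT] is labelled as the main one. We regard (I) as the main theorem, since it is the source of the formulas for Jacobi sums and Soul\'e characters with which that paper ends. We include (II) because the definition of the Milnor invariants of a prime rests on it. The results of [KMT] on Massey products, Johnson homomorphisms and Alexander invariants are not treated here.

The proof of (I) in [KMT] goes through the pro-$l$ free differential calculus, the Crowell exact sequence, Oda's description of the primitive part of $\F_r'/\F_r''$, the computation of the full Gassner matrix, and the comparison of that matrix with the action on $\F_r'/\F_r''$. The description of $F_g$ by free derivatives goes back to Ihara ([Ih2], [Ih4]; see also the survey [N]). Our proof needs none of these results. We let $x_1$ and $x_2$ act on a line as homotheties. The commutator of two homotheties is a translation proportional to the difference of their centers, and conjugation by $y_i(g)$ moves the $i$-th center. Hence $F_g$ is the difference of the two new centers, up to an explicit factor. The same computation gives Ihara's theorem that $\F_2'/\F_2''$ is free of rank one.

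The representation we use is a specialization of Magnus' triangular representation ([Ma]). Affine representations of knot groups were studied by Burde and de Rham ([Bu], [dR]), and the action of braids on affine representations of a punctured sphere is worked out by Cousin and Moussard ([CM]). Furusho ([Fu]) evaluates Galois cocycles on $2\times2$ matrices to construct an $l$-adic hypergeometric function. What we add is the observation that following the two centers proves all of (I).

The proof of (II) in [KMT], to which [HM; Theorem 1.3.5] also refers, estimates the coefficients of a triple product of Magnus series one at a time, and then treats the ideal by induction. We pass instead to a quotient of the Magnus algebra on which $g$ acts trivially. One equation in that ring gives the invariance of both the number and the ideal. Encoding an indeterminacy by an ideal of the Magnus algebra is Milnor's idea ([Mi]); here the ideal is chosen so that the whole Galois group preserves it. As printed, (II) is false for two separate reasons: there is a slip in the range of an index in the definition of $\Delta(g;I)$, and one family of multi-indices requires a larger ideal. We prove the corrected statement for all multi-indices.

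Section 1 contains the definitions. In Section 2 we prove (I) exactly as stated in [KMT]. In Section 3, which is independent of Section 2, we prove the corrected form of (II) and give the two counterexamples.

\medskip\noindent
{\it Notation.} We write $[a,b]:=aba^{-1}b^{-1}$, and $G'$ for the closed commutator subgroup of a profinite group $G$. A multi-index is a finite, possibly empty, sequence $J=(j_1\cdots j_n)$ in $\{1,\dots,r\}$. We put $|J|:=n$, $X_J:=X_{j_1}\cdots X_{j_n}$ and $u_J:=u_{j_1}\cdots u_{j_n}$. Juxtaposition of multi-indices is concatenation. The terms of a subsequence need not be consecutive.

\sect{1. $l$-adic Milnor numbers}

This section fixes the definitions of [KMT] that we need. Until the examples in 3.3, the only property of the Galois action that we use is (0.1).

\hd{1.1. The Magnus algebra.} Let $A:=\Zl\langle\langle X_1,\dots,X_r\rangle\rangle$ be the algebra of power series in non-commuting variables. We use the standard fact that $x_i\mapsto 1+X_i$ identifies the completed group algebra $\Zl[[\F_r]]$ with $A$ ([Se; I, 1.5]). Thus $\F_r\subset A^\times$, and $\Gal_k$ acts on $A$ by continuous $\Zl$-algebra automorphisms. We write
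$$\alpha=\sum_J\mu(J;\alpha)X_J\qquad(\alpha\in A).$$
The map $f\mapsto\mu(i;f)$ is the homomorphism $\F_r\to\Zl$ giving the total exponent of $x_i$. By (0.1), $\mu(i;g(f))=\chi(g)\mu(i;f)$.

\hd{1.2. Longitudes.} Multiplying $y_i(g)$ on the right by a power of $x_i$, we arrange that $\mu(i;y_i(g))=0$. It is then called the $i$-th {\em longitude} of $g$, and the {\em $l$-adic Milnor numbers} are
$$\mu(g;Ji):=\mu(J;y_i(g))\quad(|J|\geq1),\qquad \mu(g;i):=0.$$
The next lemma is known ([W], [KMT; Lemmas 2.2.1, 2.2.5]). We include a proof to keep the paper self-contained. The argument of Section 2 works for any choice of the $y_i(g)$ and does not depend on it.

\hd{Lemma 1.2.1.} {\em The longitudes are unique, and for $g,h\in\Gal_k$,}
$$ y_i(hg)=h(y_i(g))\,y_i(h).$$
{\em Proof.} Let $y,y'$ be two choices for $y_i(g)$, and put $f:=y^{-1}y'$. Then $\mu(i;f)=0$, and $f$ commutes with $x_i^{\chi(g)}$, hence with $x_i$. Suppose $f\neq1$, and let $P$ be the lowest nonzero homogeneous part of $f-1$, of degree $d$. Comparing the first $d$ letters in $PX_i^d=X_i^dP$ shows that $P$ is a multiple of $X_i^d$. But setting $X_j=0$ for all $j\neq i$ sends $f$ to $x_i^{\mu(i;f)}=1$. So $P=0$, a contradiction.

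The element $h(y_i(g))y_i(h)$ conjugates $x_i^{\chi(hg)}$ to $hg(x_i)$ and has $x_i$-exponent $0$. By uniqueness it is $y_i(hg)$. $\;\;\Box$

\sect{2. The Ihara power series}

Throughout this section $S=\{0,1,\infty\}$, $k=\mathbb{Q}$ and $\F:=\F_2$.

\hd{2.1. The two cocycles.} Conjugation makes $\mathfrak{L}:=\F'/\F''$ a compact module over
$$\Lambda:=\Zl[[\F/\F']]=\Zl[[u_1,u_2]],$$
where $1+u_i$ is the image of $x_i$. Let $c\in\mathfrak{L}$ be the class of $[x_1,x_2]$. It is a basis of $\mathfrak{L}$ ([Ih1; Theorem 2]; we reprove this below), and the {\em Ihara power series} $F_g\in\Lambda$ is defined by
$$ g(c)=F_g\,c. \leqno{(2.1.1)}$$

Let $G_i$ be the quotient of $\F$ by the closed normal subgroup generated by $x_i$. The {\em primitive part} $\mathfrak{L}^{\rm prim}$ is the intersection of the kernels of the two maps $\mathfrak{L}\to G_i'/G_i''$. The {\em reduced Gassner cocycle} of [KMT; 4.3] is defined by
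$$ g(v)={\rm Gass}^{\rm red}(g)\,v, \leqno{(2.1.2)}$$
where $v$ is the element of $\mathfrak{L}^{\rm prim}$ whose Fox derivatives have images $(-u_2,u_1)$ in $\Lambda^2$.

For $n_1+n_2\geq1$, let $\mu(g;n_1,n_2)$ be the sum of the $\mu(g;J12)$ with $u_Ju_1=u_1^{n_1}u_2^{n_2}$ and the $\mu(g;J21)$ with $u_Ju_2=u_1^{n_1}u_2^{n_2}$.

\hd{2.2. Homotheties.} We identify the affine map $z\mapsto az+b$ of $\Lambda$, where $a\in\Lambda^\times$, with the matrix $\left(\begin{smallmatrix}a&b\\0&1\end{smallmatrix}\right)$ acting on columns ${}^t(z,1)$. Let
$$D(a,p):z\mapsto az+(1-a)p$$
be the homothety with ratio $a$ and center $p$.

\hd{Lemma 2.2.1.} (1) {\em For an invertible affine map $\gamma$, we have $\gamma D(a,p)\gamma^{-1}=D(a,\gamma(p))$.}\\
(2) {\em The commutator $[D(a,p),D(b,q)]$ is the translation by $(a-1)(b-1)(p-q)$.}

\pf (1) The left side has linear part $a$ and fixes $\gamma(p)$.\\
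(2) The maps $D(a,p)D(b,q)$ and $D(b,q)D(a,p)$ both have linear part $ab$. Their constant terms are $a(1-b)q+(1-a)p$ and $b(1-a)p+(1-b)q$, whose difference is $(a-1)(b-1)(p-q)$. $\;\;\Box$

\hd{Theorem 2.2.2} ([KMT; Theorem 6.1.3]). {\em The $\Lambda$-module $\mathfrak{L}$ is free on $c$. For $g\in\Gal_{\mathbb{Q}}$, put $g(u_i):=(1+u_i)^{\chi(g)}-1$. Then}
\begin{align*}
F_g&={\rm Gass}^{\rm red}(g)\\
&=\frac{g(u_1)g(u_2)}{u_1u_2}\Big(1+\sum_J\mu(g;J12)\,u_Ju_1+\sum_J\mu(g;J21)\,u_Ju_2\Big)\\
&=\frac{g(u_1)g(u_2)}{u_1u_2}\Big(1+\sum_{n_1+n_2\geq1}\mu(g;n_1,n_2)\,u_1^{n_1}u_2^{n_2}\Big),
\end{align*}
{\em where $J$ runs over all multi-indices, including the empty one.}

\pf Put $p_1:=1$ and $p_2:=0$. The substitution
$$X_j\mapsto u_jE_j,\qquad E_j:=\begin{pmatrix}1&-p_j\\0&0\end{pmatrix},$$
converges $(u_1,u_2)$-adically, so it defines a continuous homomorphism $\rho$ from $A$ to the $2\times2$ matrices over $\Lambda$. Since $\rho(x_j)=D(1+u_j,p_j)$, the group $\F$ acts on $\Lambda$ by affine maps. The linear part of $\rho(f)$ is the image of $f$ in $\Lambda$. Hence $\F'$ acts by translations, and conjugation by $f$ multiplies a translation by that image. So the amount of translation is a $\Lambda$-linear map
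$$\tau:\mathfrak{L}\longrightarrow\Lambda,$$
and $\tau(c)=u_1u_2$ by Lemma 2.2.1 (2).

The group $\F'$ is the closed normal subgroup generated by $[x_1,x_2]$, and $\Lambda c$ is compact, so $\mathfrak{L}=\Lambda c$. As $\tau(c)$ is not a zero divisor, $c$ is a basis.

By (0.1) and Lemma 2.2.1 (1), $g(x_i)$ acts as the homothety with ratio $1+g(u_i)$ and center $q_i:=\rho(y_i(g))(p_i)$. Applying $\tau$ to (2.1.1) and using Lemma 2.2.1 (2) again, we get
$$ F_g\,u_1u_2=g(u_1)\,g(u_2)\,(q_1-q_2). \leqno{(2.2.2.1)}$$
Since $E_iE_j=E_j$, the matrix $\rho(X_JX_j)$ is $u_Ju_jE_j$, and it sends ${}^t(p_i,1)$ to ${}^t(u_Ju_j(p_i-p_j),0)$. Summing over the Magnus expansion of $y_i(g)$ gives
$$ q_1=1+\sum_J\mu(g;J21)\,u_Ju_2,\qquad q_2=-\sum_J\mu(g;J12)\,u_Ju_1 .$$
Thus (2.2.2.1) is the first expansion of $F_g$. The second results from collecting equal monomials.

It remains to compare the definitions (2.1.1) and (2.1.2). Both $G_i$ are procyclic, so $\mathfrak{L}^{\rm prim}=\mathfrak{L}$. The Fox derivatives of the word $[x_1,x_2]$ are $1-x_1x_2x_1^{-1}$ and $x_1-[x_1,x_2]$, with images $-u_2$ and $u_1$. Hence $v=c$ and ${\rm Gass}^{\rm red}(g)=F_g$. $\;\;\Box$

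\hd{Remark 2.2.3.} The formulas for Jacobi sums and Soul\'e characters in [KMT; 6.2, 6.3] come from inserting Theorem 2.2.2 into [Ih1; Theorem 7] and [IKY; Theorem ${\rm A}_2$]. We have not used, and do not reprove, those two arithmetic theorems.

\sect{3. $l$-adic Milnor invariants}

We return to an arbitrary $S$. We fix a multi-index $I=(Wi)$, where $i$ is the last index.

\hd{3.1. The indeterminacy and a quotient algebra.} Define an ideal of $\Zl$ by
$$\Delta(g;I):=\left(\chi(g)-1,\ \mu(g;Jj)\ \Big|\ \begin{array}{l}J\mbox{ is a proper subsequence of }W,\\ j\mbox{ occurs in }I\end{array}\right). \leqno{(3.1.1)}$$
In [KMT; (2.2.3)] the index $j$ is required to equal $i$ or to occur in $J$. This appears to be a slip: the argument following (2.2.8.7) there needs all $j$ occurring in $W$, and Example 3.3.2 shows that the printed range is too small. We also put
$$\Delta^+(g;I):=\Delta(g;I)+\sum_{m=2}^{|W|}\binom{\chi(g)}{m}\Zl .$$

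For an ideal $\mathfrak{b}$ of $\Zl$, consider the series $\alpha\in A$ such that $\mu(J;\alpha)\in\mathfrak{b}$ for every subsequence $J$ of $W$, including the empty one and $W$ itself. They form a closed two-sided ideal, because a segment of a subsequence is a subsequence. Let $B(W,\mathfrak{b})$ be the quotient ring. It is free over $\Zl/\mathfrak{b}$ on the distinct monomials $X_J$ with $J$ a subsequence of $W$, and all other monomials vanish in it.

\hd{Lemma 3.1.2.} {\em Let $|W|\geq1$ and $B:=B(W,\mathfrak{b})$.}\\
(1) {\em The action of $\Gal_k$ descends to $B$. The element $X_W$ is central in $B$, and $h(X_W)=\chi(h)^{|W|}X_W$ in $B$ for all $h\in\Gal_k$.}\\
(2) {\em If $\mathfrak{b}\supset\Delta(g;I)$, then in $B$ we have}
$$ y_j(g)=1+\mu(g;Wj)X_W\quad(j\mbox{ in }I),\qquad g(x_j)=x_j^{\chi(g)}\quad(1\leq j\leq r).$$
{\em Proof.} (1) The series $h(X_j)=y_j(h)\big((1+X_j)^{\chi(h)}-1\big)y_j(h)^{-1}$ is $\chi(h)X_j$ plus terms of higher degree, each containing $X_j$. So $h(X_J)$ is $\chi(h)^{|J|}X_J$ plus multiples of monomials $X_K$ such that $J$ is a proper subsequence of $K$. If $J$ is not a proper subsequence of $W$, these $X_K$ vanish in $B$. This shows that $h$ preserves the kernel of $A\to B$, and it gives the formula for $h(X_W)$. Also $X_jX_W=X_WX_j=0$ in $B$, so $X_W$ is central.\\
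(2) The first formula restates (3.1.1). It shows that $y_j(g)$ is central for $j$ in $I$, which gives the second formula for such $j$. For the other $j$ we have $X_j=0$ in $B$, and both sides are $1$. $\;\;\Box$

\hd{3.2. Conjugation.} We first prove the statement that holds without exception.

\hd{Theorem 3.2.1.} {\em For all $g,h\in\Gal_k$, we have $\Delta^+(hgh^{-1};I)=\Delta^+(g;I)$ and}
$$\mu(hgh^{-1};I)\equiv\chi(h)^{|I|-1}\mu(g;I)\quad\mbox{mod }\Delta^+(g;I).$$
{\em Proof.} The case $|I|=1$ is trivial, so let $|W|\geq1$. Put $g':=hgh^{-1}$ and work in $B:=B(W,\Delta^+(g;I))$. The binomial series gives $x_j^{\chi(g)}=x_j$ in $B$. By Lemma 3.1.2 (2), $g$ acts trivially on $B$, and therefore so does $g'$. Lemma 1.2.1 applied to $g'h=hg$ now reads
$$ y_j(h)\,y_j(g')=h(y_j(g))\,y_j(h).$$
For $j$ in $I$, Lemma 3.1.2 computes $h(y_j(g))$ and shows that it is central. Cancelling $y_j(h)$, we obtain
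$$ y_j(g')=1+\chi(h)^{|W|}\mu(g;Wj)X_W .$$
The coefficient of $X_W$ for $j=i$ gives the congruence. The other coefficients, together with $\chi(g')=\chi(g)$, give $\Delta^+(g';I)\subset\Delta^+(g;I)$. The reverse inclusion follows by exchanging $g$ and $g'$. $\;\;\Box$

\bigskip
The second relation in (0.1) allows us to discard the binomial coefficients in almost all cases. Call $(g,I)$ {\em exceptional} if $\chi(g)\neq1$ and $W=(j\cdots j)$ with $j\neq i$ and $|W|\geq l$.

\hd{Corollary 3.2.2} (cf.\ [KMT; Theorem 2.2.8]). {\em If $(g,I)$ is not exceptional, then Theorem $3.2.1$ holds with $\Delta$ in place of $\Delta^+$. In particular, the ideal $\Delta(g;I)$ and the $l$-adic Milnor invariant $\mu(g;I)$ {\rm mod} $\Delta(g;I)$ are invariant under conjugation of $g$ by ${\rm Ker}(\chi)$.}

\pf If $I=(i\cdots i)$, setting $X_j=0$ for $j\neq i$ sends every $i$-th longitude to $1$. All Milnor numbers involved then vanish, and the assertion is trivial.

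In the other cases we show that $\binom{a}{m}\in\Delta:=\Delta(g;I)$ for $2\leq m\leq|W|$, where $a:=\chi(g)$. This suffices, since the same then holds for $hgh^{-1}$. The claim is clear if $a=1$. It is also clear if $|W|<l$, since $m!$ is then a unit.

So assume that $W$ contains two different indices, and use induction on $m$. Choose a subsequence $J$ of $W$ of length $m$ that contains two different indices, and work in the quotient $B(J,\Delta)$ of $B(W,\Delta)$. Monomials of degree $>m$ vanish there. So $a-1\in\Delta$ and the induction hypothesis give
$$ f^a=f+\binom{a}{m}(f-1)^m\qquad(f\in\F_r).$$
As $X_j^m=0$ in this ring, Lemma 3.1.2 (2) yields $g(x_j)=x_j^a=x_j$ for all $j$. For $x:=x_1\cdots x_r$, it follows from (0.1) that
$$ 0=g(x)-x=x^a-x=\binom{a}{m}(X_1+\cdots+X_r)^m=\binom{a}{m}X_J .$$
Hence $\binom{a}{m}\in\Delta$. $\;\;\Box$

\hd{3.3. Necessity of the two corrections.} Let $l$ be odd and $S=\{0,1,3,\infty\}$, so that $k=\mathbb{Q}$. We use Bely\u\i's normalization of the action, as in [KMT; (1.2.1)]. For $r=3$ it amounts to (0.1) together with $\mu(g;23)=0$ for all $g$. The linear terms in Lemma 1.2.1 give
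$$\mu(hg;ij)=\chi(h)\mu(g;ij)+\mu(h;ij). \leqno{(3.3.1)}$$

We claim that $g\mapsto(\mu(g;12),\mu(g;13))$ maps ${\rm Ker}(\chi)$ onto $\Zl^2$. Let $g\in{\rm Ker}(\chi)$, and let $\kappa_z:{\rm Ker}(\chi)\to\Zl$ be the Kummer character of the $l$-power roots of $z\in\mathbb{Q}^\times$. For the action defined by a tangential base point at $\infty$, [HM; Proposition 1.2.4] states that the $x_i$-exponent of the $j$-th longitude is $-\kappa_{s_j-s_i}(g)$ for $i\neq j$. Since $\chi(g)=1$, a different choice of loops changes these exponents at most by a common sign. Composing with an inner automorphism adds a quantity independent of $j$. So in our normalization
$$\mu(g;ij)-\mu(g;ij')=\pm\big(\kappa_{s_j-s_i}(g)-\kappa_{s_{j'}-s_i}(g)\big)\qquad(\{i,j,j'\}=\{1,2,3\}).$$
The quadratic terms of $g(x_1x_2x_3)=x_1x_2x_3$ give $\mu(g;ij)=\mu(g;ji)$. Taking $i=2$ and $i=3$ above, we find
$$\mu(g;12)=\pm\kappa_2(g),\qquad\mu(g;13)=\pm(\kappa_3(g)-\kappa_2(g)).$$
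The numbers $2$ and $3$ are independent modulo $l$-th powers in $\mathbb{Q}(\zeta_{l^\infty})$. Indeed, a relation would put a non-normal field $\mathbb{Q}((2^a3^b)^{1/l})$ inside an abelian one. The claim now follows from Kummer theory.

Fix $h\in{\rm Ker}(\chi)$ with $\mu(h;13)=1$, and write $g':=hgh^{-1}$ in both examples.

\hd{Example 3.3.2} (the range of $j$). Let $I=(123)$, and take $g\in{\rm Ker}(\chi)$ with $\mu(g;12)=1$ and $\mu(g;13)=0$. The ideal printed in [KMT; (2.2.3)] is generated by $\mu(g;13)$, $\mu(g;23)$, $\mu(g;11)$ and $\mu(g;22)$, so it is zero. By (3.3.1), $g'$ and $g$ have the same Milnor numbers of length two. In $B((12),0)$ we therefore have $g'(X_1)=X_1-X_1X_2$, and so $g'(y_3(h))=y_3(h)-X_1X_2$. Lemma 1.2.1 for $g'h=hg$ becomes
$$\big(y_3(h)-X_1X_2\big)\big(1+\mu(g';123)X_1X_2\big)=\big(1+\mu(g;123)X_1X_2\big)\,y_3(h).$$
Hence $\mu(g';123)=\mu(g;123)+1$, and invariance modulo the printed ideal fails.

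\hd{Example 3.3.3} (the exceptional case). Let $I=(1\cdots13)$, with $1$ repeated $l$ times. Take $g$ with $\chi(g)=1+l$. Multiplying it on the left by a suitable element of ${\rm Ker}(\chi)$, we may assume $\mu(g;13)=0$. Then (3.3.1) for $g'h=hg$ gives $\mu(g';13)=-l$. Setting $X_2=X_3=0$ sends $y_1(g)$ and $y_3(g)$ to $1$, and it sends $y_3(g')$ to
$$(1+X_1)^{-l}\equiv(1+X_1^l)^{-1}\quad\mbox{mod }l .$$
So $\Delta(g;I)=l\Zl$ for either range of $j$, and $\mu(g;I)=0$, while $\mu(g';I)\equiv-1$ mod $l$. Thus $\Delta^+$ cannot be replaced by $\Delta$ here. The corresponding gap in [KMT] is the omission of the terms $\binom{\chi(g)}{m}X_j^m$, $m\geq2$, from the description of the remainder in (2.2.7.1).

\begin{flushleft}
{\bf References}\\
{[Bu]} G. Burde, Darstellungen von Knotengruppen, Math. Ann. {\bf 173} (1967), 24--33.\\
{[CM]} G. Cousin, D. Moussard, Finite braid group orbits in ${\rm Aff}(\mathbb{C})$-character varieties of the punctured sphere, arXiv:1604.04234.\\
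{[dR]} G. de Rham, Introduction aux polyn\^omes d'un n\oe ud, Enseign. Math. (2) {\bf 13} (1967), 187--194.\\
{[Fu]} H. Furusho, The $\ell$-adic hypergeometric function and associators, arXiv:2107.04733.\\
{[HM]} H. Hirano, M. Morishita, Arithmetic topology in Ihara theory II: Milnor invariants, dilogarithmic Heisenberg coverings and triple power residue symbols, J. Number Theory {\bf 198} (2019), 211--238; arXiv:1906.00627.\\
{[Ih1]} Y. Ihara, Profinite braid groups, Galois representations and complex multiplications, Ann. of Math. (2) {\bf 123} (1986), 43--106.\\
{[Ih2]} Y. Ihara, On Galois representations arising from towers of coverings of $\mathbb{P}^1\setminus\{0,1,\infty\}$, Invent. Math. {\bf 86} (1986), 427--459.\\
{[Ih3]} Y. Ihara, Arithmetic analogues of braid groups and Galois representations, Contemp. Math. {\bf 78}, Amer. Math. Soc., 1988, 245--257.\\
{[Ih4]} Y. Ihara, On beta and gamma functions associated with the Grothendieck-Teichm\"uller group, in Aspects of Galois theory, London Math. Soc. Lecture Note Ser. {\bf 256}, Cambridge Univ. Press, 1999.\\
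{[IKY]} Y. Ihara, M. Kaneko, A. Yukinari, On some properties of the universal power series for Jacobi sums, Adv. Stud. Pure Math. {\bf 12} (1987), 65--86.\\
{[KMT]} H. Kodani, M. Morishita, Y. Terashima, Arithmetic topology in Ihara theory, Publ. Res. Inst. Math. Sci. {\bf 53} (2017), 629--688; arXiv:1608.07926.\\
{[Ma]} W. Magnus, On a theorem of Marshall Hall, Ann. of Math. (2) {\bf 40} (1939), 764--768.\\
{[Mi]} J. Milnor, Isotopy of links, in Algebraic geometry and topology, Princeton Univ. Press, 1957, 280--306.\\
{[N]} H. Nakamura, Arithmetic and combinatorics in Galois fundamental groups, RIMS K\^oky\^uroku {\bf 2120} (2019).\\
{[Se]} J.-P. Serre, Galois cohomology, Springer-Verlag, 1997.\\
{[W]} Z. Wojtkowiak, On $l$-adic iterated integrals. I. Analog of Zagier conjecture, Nagoya Math. J. {\bf 176} (2004), 113--158.
\end{flushleft}

\end{document}
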